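\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sgp}{\mathcal{S}}
\newcommand{\sS}{\mathbf{S}}
\newcommand{\ev}{\epsilon}
\newcommand{\dd}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Divided differences and coproduct positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short algebraic proof of Anderson's positivity theorem for double Edelman--Greene coefficients, including its bounds on the multiplicities of linear factors. The proof is an induction on the number of specialized variables, based on the Leibniz rule for divided differences. The same induction gives his theorems for two sets of parameters and for type C.
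\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The equivariant cohomology of the infinite flag variety is a comodule over that of the infinite Grassmannian. In Schubert bases, the structure map has the form
\[
 [\Omega_w]\mapsto \sum_{\mu,v}\hat c^{\,w}_{\mu,v}(y)\,[\Omega_\mu]\otimes[\Omega_v],
\]
and the polynomials $\hat c^{\,w}_{\mu,v}(y)$ are the \emph{double Edelman--Greene coefficients}. Lam, Lee, and Shimozono showed that they are nonnegative combinations of products of differences $y_i-y_j$ with $i\succ j$, where
\[
 1\prec2\prec\cdots\prec-2\prec-1\prec0
\]
\cite[Theorem~4.22]{LLS}. Anderson sharpened this: a difference is needed at most twice in each product, and at most once unless $i\le0<j$. He also gave versions for two sets of parameters and for type C \cite[Theorems~8.5, 8.7, and 9.3]{A1}. We reprove these three statements here, as Theorems~\ref{t.double}, \ref{t.triple}, and \ref{t.C}.

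The earlier proofs use considerable machinery. That of \cite{LLS} goes through the affine Grassmannian and equivariant quantum cohomology. Anderson applies Graham's theorem \cite{G} to the image of a direct sum map, and then uses the theorem of \cite{LLS} to exclude differences of the wrong sign. His later proof \cite{A2} rests on a new transversality theorem. On the combinatorial side, Gregory, Hamaker, and Yu treated vexillary permutations \cite{GHY}, and Chou and Yu found a formula for all permutations, which extends to two sets of parameters \cite{CY}. They cut bumpless pipe dreams into pieces, match one kind of piece with Bruhat chains, and reorder the chains by means of an equivariant Pieri rule.

Our argument uses only the defining properties of Schubert polynomials, and assumes no positivity theorem, even a non-equivariant one. The coefficients are computed by specializing the variables of a Schubert polynomial and then applying divided differences. We view each specialization as the insertion of a scalar into the list of variables. By the Leibniz rule, the scalar can be moved one place to the right at the cost of at most one linear factor, and these factors never repeat (Lemma~\ref{l.right}). Once it has moved far enough, it no longer affects the polynomial. To obtain the right signs, the moves must be made in a particular order: we move the last scalar part of the way, dispose of all the others by induction, and only then let the last one finish. The proof of the main theorem occupies \S\ref{s.insert} and \S\ref{ss.double}. It gives a positive recursion; it does not give a closed formula as in \cite{CY}, or the K-theoretic results of \cite{A2}.

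Several of the ingredients have been used before. The insertion maps, for the scalar $0$, go back to Bergeron and Sottile \cite{BS}. They are combined with divided differences in \cite{NST}, and equivariantly in \cite{BGNST}. Spink and Tewari use the Leibniz rule to prove Graham-positivity for certain toric subvarieties of the flag variety \cite{ST}. Lemma~\ref{l.right} is a dual relative of the transition formula of Lascoux and Sch\"utzenberger \cite{LS}. Treating the positive and nonpositive variables separately, and exchanging them by duality, is the algebraic form of the ``horizon cut'' of \cite{CY}, and the idea that reordering the specializations repairs the signs also appears there. What is new here is the induction in Proposition~\ref{p.rec}, which takes the place of their diagonal cut, bijection, and Pieri rule.

\section{Preliminaries}\label{s.prelim}

\subsection{Permutations}

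Let $\Sgp_\Z$ be the group of finitely supported permutations of $\Z$, with simple transpositions $s_i=(i,i+1)$, length function $\ell$, and Bruhat order $\le$. For $k\ge0$, set
\[
 h_k(w)=\min\{w(i)\mid i>k\}.
\]
Undoing an inversion of $w$ either preserves the set $\{w(i)\mid i>k\}$ or increases one of its elements. So
\begin{equation}\label{e.mono}
 u\le w\quad\text{implies}\quad h_k(u)\ge h_k(w).
\end{equation}

\subsection{Divided differences}

We use the conventions of \cite{A1}, but write $t_i=-x_i$ to save signs. The ring of scalars is $K=\Q[y_i,y'_i\mid i\in\Z]$, and
\[
 A=K[c_1,c_2,\ldots][t_i\mid i\in\Z].
\]
Identities involving $c=1+c_1+c_2+\cdots$ are read degree by degree, with $\deg c_i=i$ and all other variables of degree one. The group $\Sgp_\Z$ acts by $K$-algebra automorphisms,
\begin{equation}\label{e.action}
 w(t_i)=t_{w(i)},\qquad w(c)=c\cdot\prod_{i\le0}\frac{1+t_i}{1+t_{w(i)}},
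\end{equation}
and the divided differences are defined by
\begin{equation}\label{e.dd}
 s_i=1+(t_i-t_{i+1})\,\dd_i .
\end{equation}
A \emph{word} is a product $D=\dd_{i_1}\cdots\dd_{i_r}$, possibly empty. If $s_{i_1}\cdots s_{i_r}$ is a reduced expression for $w$, this operator depends only on $w$ and is written $\dd_w$; otherwise it is zero.

We need the following standard form of the Leibniz rule (cf.~\cite{KK}). As operators,
\begin{equation}\label{e.leibniz}
 \dd_w\,t_k=t_{w(k)}\,\dd_w+\sum_{i<k}\dd_{w\cdot(i,k)}-\sum_{i>k}\dd_{w\cdot(k,i)},
\end{equation}
where the sums include only permutations of length $\ell(w)-1$. To see this, move $t_k$ to the left through a reduced word, using $\dd_i\,t_j=t_{s_i(j)}\dd_i+\dd_i(t_j)$. Apart from $t_{w(k)}\dd_w$, each term omits one letter. The letters correspond to the inversions $i<j$ of $w$, and omitting one leaves an expression for $w\cdot(i,j)$. Its coefficient is $1$ if $j=k$, is $-1$ if $i=k$, and is $0$ otherwise.

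\subsection{Schubert polynomials}

Let $\ev\colon A\to K$ be the $K$-algebra map $c\mapsto1$, $t_i\mapsto y_i$. The enriched Schubert polynomials $\sS_w=\sS_w(c;x;y)$, for $w\in\Sgp_\Z$, form a $K$-basis of $A$ and satisfy
\begin{equation}\label{e.schub}
 \ev\,\sS_w=\delta_{w,e},\qquad
 \dd_i\sS_w=\begin{cases}\sS_{ws_i}&\text{if }ws_i<w,\\0&\text{otherwise.}\end{cases}
\end{equation}
(They are the back stable double Schubert polynomials of \cite[\S4]{LLS}, with parameters $-y_i$ and with $c=\prod_{i\le0}\frac{1+y_i}{1-x_i}$.) These are the only facts about them that we assume.

For a sequence $q=(q_i)_{i\in\Z}$ of variables from $K$, with repetitions allowed, write $\sS_w(q)=\sS_w(c;x;q)$, and let $\ev_q$ be the $K$-algebra map $c\mapsto1$, $t_i\mapsto q_i$. Then
\begin{equation}\label{e.taylor}
 \ev_q\dd_v\sS_w(q)=\delta_{v,w}\qquad\text{and}\qquad f=\sum_u(\ev_q\dd_uf)\,\sS_u(q)
\end{equation}
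for every $f\in A$, the sum being finite. For $q=y$ this follows from \eqref{e.schub}. In general, reduce by linearity to $f\in\Q[c,t]$ and substitute $q$ for $y$.

By \eqref{e.dd}, a permutation $\rho$ is a combination of the operators $\dd_u$ for $u\le\rho$, with polynomial coefficients on the left. Therefore
\begin{equation}\label{e.vanish}
 \ev_q\,\rho\,\sS_u(q)=0\quad\text{unless }u\le\rho.
\end{equation}

\section{Insertion operators}\label{s.insert}

For $k\ge0$ and $a\in K$, let $R_k^a$ be the $K[c]$-algebra endomorphism of $A$ which inserts $a$ after $t_k$:
\[
 R_k^af=f(c;\ldots,t_{k-1},t_k,a,t_{k+1},\ldots).
\]
That is, it fixes $t_i$ for $i\le k$, sends $t_{k+1}$ to $a$, and sends $t_i$ to $t_{i-1}$ for $i>k+1$. From the definitions,
\begin{equation}\label{e.commute}
 \dd_iR_k^a=R_k^a\dd_i\quad(i<k),\qquad \dd_iR_k^a=R_k^a\dd_{i+1}\quad(i>k).
\end{equation}
Also $R_k^a=R_{k+1}^as_{k+1}$, so \eqref{e.dd} gives
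\begin{equation}\label{e.step}
 R_k^a=R_{k+1}^a+(t_{k+1}-a)\,R_{k+1}^a\dd_{k+1}.
\end{equation}

\begin{lemma}\label{l.right}
Let $j=h_k(v)$. Then $\dd_vR_k^a$ is a finite sum of operators of the forms
\[
 \dd_{v'}R_{k+1}^aD\qquad\text{and}\qquad(t_j-a)\,\dd_{v'}R_{k+1}^aD,
\]
where $h_{k+1}(v')>j$ and $D$ is a word with positive indices.
\end{lemma}

\begin{proof}
If $v$ has a descent at $i>k$, write $\dd_v=\dd_{vs_i}\dd_i$ and move $\dd_i$ past $R_k^a$ by \eqref{e.commute}. This does not change $j$, so we may assume $j=v(k+1)<v(k+2)<\cdots$. Now \eqref{e.leibniz} has no negative terms:
\[
 \dd_v\,(t_{k+1}-a)=(t_j-a)\,\dd_v+\sum_{i\le k}\dd_{v\cdot(i,k+1)}.
\]
Every permutation $v'$ appearing here agrees with $v$ beyond position $k+1$, so $h_{k+1}(v')>j$. The lemma follows from \eqref{e.step}.
\end{proof}

Applying the lemma repeatedly, we can write $\dd_vR_k^a$ as a finite sum of terms
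\begin{equation}\label{e.iterate}
 \prod_{j\in J}(t_j-a)\cdot\dd_{v'}R_l^aD,\qquad J\subseteq\{j\mid h_k(v)\le j<h_l(v')\}.
\end{equation}
No factor is repeated, because $h_l(v')$ strictly increases at each step. Each term may be advanced as far as we please, independently of the others.

Now let $a_1,a_2,\ldots$ be variables from $K$, and put $Z_n=R_0^{a_n}\cdots R_0^{a_1}$, so that $Z_0=1$ and
\[
 Z_nf=f(c;\ldots,t_0,a_1,\ldots,a_n,t_1,t_2,\ldots).
\]

\begin{lemma}\label{l.support}
Let $d,n\ge0$, and suppose $q_i=y_i$ for $i\le0$ and $q_i=a_i$ for $1\le i\le n$. If $h_d(v)>0$ and $h_{d+n}(u)\le n$, then $\ev\,\dd_vZ_n\sS_u(q)=0$.
\end{lemma}

\begin{proof}
The operator $\dd_v$ is a combination of permutations $\pi\le v$, with coefficients whose denominators are products of differences $t_i-t_j$. These denominators are not killed by $\ev$. By \eqref{e.mono}, it therefore suffices to show that $\ev\,\pi Z_n\sS_u(q)=0$ when $h_d(\pi)>0$.

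Choose $N\ge d+n$ so that $\sS_u$ involves no $t_i$ or $y_i$ with $i>N$. In the list
\[
 \ldots,\pi(-1),\pi(0),\;1,\ldots,n,\;\pi(1),\ldots,\pi(N-n),
\]
add $N$ to each $\pi(i)$ which is positive. The entries are now distinct, so they are the values $\ldots,\rho(N-1),\rho(N)$ of some $\rho\in\Sgp_\Z$. Every integer $\le n$ occurs in a position $\le d+n$, so $h_{d+n}(\rho)>n$. By \eqref{e.mono} and \eqref{e.vanish}, $\ev\,\rho\,\sS_u=0$. The substitution $y_i\mapsto q_i$ for $i\le N$, and $y_i\mapsto y_{i-N}$ for $i>N$, turns this into the required identity.
\end{proof}

The next statement is the inductive step for all three theorems.

\begin{proposition}\label{p.rec}
Let $n\ge1$, and suppose $q_i=y_i$ for $i\le0$ and $q_i=a_i$ for $1\le i<n$. For any $v\in\Sgp_\Z$ and $f\in A$, the scalar $\ev\,\dd_vZ_nf$ is a finite sum of terms
\begin{equation}\label{e.rec}
 \prod_{j\in J}(y_j-a_n)\cdot\big(\ev\,\dd_{v'}Z_{n-1}\sS_u(q)\big)\cdot\big(\ev_q\dd_uR_k^{a_n}Df\big),
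\end{equation}
where $J\subset\Z_{\le0}$, $k\ge n-1$, $h_k(u)\ge n$, and $D$ is a word.
\end{proposition}

\begin{proof}
Write $Z_n=R_0^{a_n}Z_{n-1}$. Expand $\dd_vR_0^{a_n}$ as in \eqref{e.iterate}, stopping each term as soon as $h_l(v')>0$, so that $J\subset\Z_{\le0}$. For $i>0$ we have $\dd_iZ_{n-1}=Z_{n-1}\dd_{i+n-1}$, and with $k=l+n-1$ we have $R_l^{a_n}Z_{n-1}=Z_{n-1}R_k^{a_n}$. So $\ev\,\dd_vZ_nf$ is a sum of terms
\[
 \prod_{j\in J}(y_j-a_n)\cdot\ev\,\dd_{v'}Z_{n-1}\big(R_k^{a_n}Df\big).
\]
Expand $R_k^{a_n}Df$ in the polynomials $\sS_u(q)$ by \eqref{e.taylor}. By Lemma~\ref{l.support}, only those $u$ with $h_k(u)>n-1$ contribute.
\end{proof}

\section{Coproduct and positivity}\label{s.coprod}

For a partition $\mu$, let $w_\mu$ be the corresponding permutation with no descent away from $0$. Its Schubert polynomial is the double Schur function $s_\mu(c|y)$, which does not involve $x$. The coproduct coefficients of \cite[\S8]{A1} are determined by
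\begin{equation}\label{e.coprod}
 \sS_w(c\cdot c';x;y')=\sum_{\mu,v}\hat c^{\,w}_{\mu,v}(y,y')\,s_\mu(c|y)\,\sS_v(c';x;y')
\end{equation}
and $\hat c^{\,w}_{\mu,v}(y)=\hat c^{\,w}_{\mu,v}(y,y)$.

Let $F_w(c;y)$ be the double Stanley polynomial, obtained from $\sS_w$ by setting $t_i=y_i$ for all $i$. By \eqref{e.action}, the substitution $c\mapsto c\cdot c'$ commutes with divided differences, if on the target these act on $c'$ and $t$ and treat $c$ as a constant. Apply $\dd_v$ to \eqref{e.coprod} in this way, and set $c'=1$ and $t=y'$. Using \eqref{e.schub} and \eqref{e.taylor}, we find
\begin{equation}\label{e.reduce}
 \hat c^{\,w}_{\mu,v}(y,y')=\ev\,\dd_{w_\mu}F_{wv^{-1}}(c;y')
\end{equation}
when $\ell(wv^{-1})=\ell(w)-\ell(v)$, and the coefficient is zero otherwise. So it is enough to expand Stanley polynomials in the basis $\{\sS_u\}$.

A polynomial is \emph{squarefree-positive} in a set $L$ of linear forms if it is a finite sum of products of distinct elements of $L$. Empty sums and products are allowed.

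\subsection{One set of parameters}\label{ss.double}

\begin{theorem}[Anderson]\label{t.double}
Each $\hat c^{\,w}_{\mu,v}(y)$ is a nonnegative integer combination of products of forms $y_i-y_j$ with $i\succ j$. In each product, a given form occurs at most twice if $i\le0<j$, and at most once otherwise.
\end{theorem}

We first specialize only the positive variables.

\begin{proposition}\label{p.half}
Take $a_i=y_i$. For all $v,w\in\Sgp_\Z$ and $n\ge0$, the polynomial $\ev\,\dd_vZ_n\sS_w$ is squarefree-positive in $\{y_i-y_j\mid i\succ j,\ 1\le j\le n\}$.
\end{proposition}

\begin{proof}
For $n=0$ it is $\delta_{v,w}$. For $n>0$, apply Proposition~\ref{p.rec} with $q=y$ and $f=\sS_w$. The first factor of \eqref{e.rec} is a product of distinct forms $y_j-y_n$ with $j\le0$. By induction, the second is squarefree-positive in the forms $y_i-y_j$ with $i\succ j$ and $1\le j<n$.

Consider the third factor, $\ev\,\dd_uR_k^{y_n}D\sS_w$. A word sends $\sS_w$ to zero or to one of the finitely many $\sS_{w'}$ with $w'\le w$. Choose $l\ge k$ so large that $R_l^{y_n}$ fixes all of these, and advance every term of $\dd_uR_k^{y_n}$ to $R_l^{y_n}$, as in \eqref{e.iterate}. Since $h_k(u)\ge n$, the third factor becomes a sum of terms
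\[
 \prod_{j\in J'}(y_j-y_n)\cdot\ev\,D'\sS_w,
\]
where $J'\subset\Z_{\ge n}$ and $D'$ is a word. Here $\ev\,D'\sS_w$ is $0$ or $1$, and the term vanishes if $n\in J'$. So the third factor is squarefree-positive in the forms $y_j-y_n$ with $j>n$. The three factors use disjoint sets of forms, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.double}]
Let $P_+$ be the substitution $t_i\mapsto y_i$ for $i>0$, and let $P_-$ be the same for $i\le0$, both fixing $c$. Thus $F_w(c;y)=P_-P_+\sS_w$. For $n\gg0$ we have $P_+\sS_w=Z_n\sS_w$. By \eqref{e.taylor} and Proposition~\ref{p.half}, the matrix entries of $P_+$ in the Schubert basis are squarefree-positive in
\[
 L_+=\{y_i-y_j\mid i\succ j,\ j>0\}.
\]

Next we use the duality of \cite{LLS}, the involution of $\Q[c,t,y]$ given by
\[
 \omega(t_i)=-t_{1-i},\qquad\omega(y_i)=-y_{1-i},\qquad\omega(c)=(1-c_1+c_2-\cdots)^{-1}.
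\]
Checking on generators, one has $\omega s_i=s_{-i}\omega$, $\omega\ev=\ev\omega$, and $P_-=\omega P_+\omega$. It follows that $\omega\dd_i=\dd_{-i}\omega$, so $\omega$ permutes the Schubert polynomials, by \eqref{e.taylor}. Since $i\mapsto1-i$ reverses $\prec$, the matrix entries of $P_-$ are squarefree-positive in
\[
 L_-=\omega(L_+)=\{y_i-y_j\mid i\succ j,\ i\le0\}.
\]
The forms common to $L_+$ and $L_-$ are exactly those with $i\le0<j$. Multiplying the two matrices and using \eqref{e.reduce} proves the theorem.
\end{proof}

\begin{example}
For $v=s_0$ and $k=0$, Lemma~\ref{l.right} reads
\[
 \dd_0R_0^a=\dd_0R_1^a+(t_0-a)\,\dd_0R_1^a\dd_1+R_1^a\dd_1 .
\]
Take $w=s_2s_1$ and $a=y_1$. Then $F_w=R_0^a\sS_w$, and $\dd_1\sS_w=\sS_{s_2}=c_1+y_1+y_2-t_1-t_2$. The first two terms kill $\sS_w$, since $\dd_0$ commutes with $R_1^a$. The third gives $\hat c^{\,w}_{(1),e}(y)=\ev R_1^{y_1}\sS_{s_2}=y_2-y_1$.
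\end{example}

\subsection{Two sets of parameters}\label{ss.triple}

\begin{theorem}[Anderson]\label{t.triple}
Each $\hat c^{\,w}_{\mu,v}(y,y')$ is squarefree-positive in the forms $y_j-y'_i$ for $j\le0$ and $y'_i-y_j$ for $j>0$, where $i$ ranges over $\Z$.
\end{theorem}

The change from \S\ref{ss.double} is in the third factor of \eqref{e.rec}. The scalar $a_n$ now returns to its starting place, by the mirror image of Lemma~\ref{l.right}.

\begin{lemma}\label{l.left}
Suppose $0\le m\le k$ and $h_k(u)>m$. Then $\dd_uR_k^a$ is a finite sum of operators $\prod_{j\in J}(a-t_j)\cdot R_m^aD$, where $J\subseteq u(\Z_{\le k})\cap\Z_{>m}$ and $D$ is a word.
\end{lemma}

\begin{proof}
By \eqref{e.commute}, we may assume that $u$ has no descent at any $i<k$. As $u(\Z_{\le k})$ contains $\Z_{\le m}$, it follows that $u$ fixes every $i\le m$. If $k=m$, we are done by \eqref{e.commute}. Otherwise $j=u(k)>m$. From $R_k^a=R_{k-1}^as_k=R_{k-1}^a+(a-t_k)R_{k-1}^a\dd_k$ and \eqref{e.leibniz}, we get
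\[
 \dd_uR_k^a=\dd_uR_{k-1}^a+\Big((a-t_j)\,\dd_u+\sum_{i>k}\dd_{u\cdot(k,i)}\Big)R_{k-1}^a\dd_k .
\]
Every permutation $u'$ on the right has $u'(\Z_{\le k-1})=u(\Z_{\le k})\smallsetminus\{j\}$, and in particular $h_{k-1}(u')>m$. The lemma follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.triple}]
Let $a_1,a_2,\ldots$ be distinct $y'$ variables, and let
\[
 q^{(n)}=(\ldots,y_{-1},y_0,a_1,\ldots,a_n,y_1,y_2,\ldots),
\]
with $y_0$ in position $0$. We claim that $\ev\,\dd_vZ_n\sS_w(q^{(n)})$ is squarefree-positive in the forms $y_j-a_i$ for $j\le0$ and $a_i-y_j$ for $j>0$, where $1\le i\le n$.

This is clear for $n=0$. For $n>0$, apply Proposition~\ref{p.rec} with $q=q^{(n-1)}$ and $f=\sS_w(q^{(n)})$. The first factor of \eqref{e.rec} has the required form, and induction applies to the second. For the third, use Lemma~\ref{l.left} with $m=n-1$. Since $\ev_qR_{n-1}^{a_n}=\ev_{q^{(n)}}$, we get a sum of terms
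\[
 \prod_{j\in J'}(a_n-y_{j-n+1})\cdot\ev_{q^{(n)}}D'\sS_w(q^{(n)}),\qquad J'\subset\Z_{\ge n},
\]
in which the last factor is $0$ or $1$. The three factors again use disjoint sets of forms, and the claim follows.

It remains to shift all the variables of $\sS_w$ to positive positions. As in \cite{LLS}, let $\gamma$ be the automorphism of $\Q[c,t,y]$ given by
\[
 \gamma(t_i)=t_{i+1},\qquad\gamma(y_i)=y_{i+1},\qquad\gamma(c)=c\cdot\frac{1+y_1}{1+t_1}.
\]
It satisfies $\gamma\dd_i=\dd_{i+1}\gamma$ and $\gamma\ev=\ev\gamma$, so it permutes the Schubert polynomials, by \eqref{e.taylor}. Choose $N$, and then $n$, so large that $\sS_{w'}=\gamma^N\sS_w$ involves $t_i$ and $y_i$ only for $1\le i\le n$. With $a_i=y'_{i-N}$, we have $F_w(c;y')=Z_n\sS_{w'}(q^{(n)})$. The theorem follows from the claim and \eqref{e.reduce}.
\end{proof}

\section{Type C}

Now take $K=\Q[z,y_i,y'_i\mid i>0]$. The ring $A$ is generated over $K$ by $c_i$ and $x_i$ for $i>0$, subject to $c\cdot\bar c=1$, where $\bar c_0=1$ and $\bar c_p=(-1)^p\sum_{i=1}^p\binom{p-1}{i-1}z^{p-i}c_i$ for $p>0$. Put $t_i=z-x_i$ for $i>0$, and extend the variables to all indices by
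\[
 t_{1-i}=z-t_i,\qquad y_{1-i}=z-y_i.
\]
Sequences $q$ are extended in the same way.

The group $W_\infty\subset\Sgp_\Z$ of permutations with $w(1-i)=1-w(i)$ acts on $A$ by \eqref{e.action}. From now on, $(i,k)$ denotes the reflection in $W_\infty$ which exchanges $i$ with $k$, and $1-i$ with $1-k$. The simple reflections are $s_i=(i,i+1)$ for $i\ge0$, and $\dd_i$ and $\ev$ are defined as before. The twisted double Schubert polynomials $\sS^C_w$, for $w\in W_\infty$, form a $K$-basis of $A$ and satisfy \eqref{e.schub}; see \cite{AF}, or \cite{IMN} for $z=0$.

The coefficients $\hat f^{\,w}_{\mu,v}(y,y';z)$ of \cite[\S9]{A1} are given by \eqref{e.coprod}, with $\sS^C$ in place of $\sS$, with $\mu$ a strict partition, and with $\mathbf{Q}_\mu(c|y)=\sS^C_{w_\mu}$ in place of $s_\mu(c|y)$.

\begin{theorem}[Anderson]\label{t.C}
Each $\hat f^{\,w}_{\mu,v}(y,y';z)$ is squarefree-positive in the forms $z-y_j-y'_i$ and $y'_i-y_j$, for $i,j>0$.
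\end{theorem}

\begin{proof}
Define $R_k^a$ by the same formulas on the generators $c_i$ and $t_i$, $i>0$. Take $a_i=y'_i$, and let $q^{(n)}$ have positive part $(a_1,\ldots,a_n,y_1,y_2,\ldots)$. Statements \eqref{e.mono}, \eqref{e.leibniz}, \eqref{e.taylor}--\eqref{e.step}, and \eqref{e.reduce} hold for the same reasons as before. We check the three lemmas.

In Lemma~\ref{l.right}, the reflection $(i,k+1)$ also changes the entry in position $1-i$, which may lie beyond $k+1$. It replaces $1-v(i)$ by $1-v(k+1)$, and this is larger, because $v(i)>v(k+1)$. So $h_{k+1}(v')>j$ still holds.

Lemma~\ref{l.support} is needed only for $q=q^{(n)}$. Given $\pi$ with $h_d(\pi)>0$, let $\rho\in W_\infty$ fix $1,\ldots,n$, and for $i>0$ let $\rho(n+i)$ be $\pi(i)+n$ or $\pi(i)-n$, according as $\pi(i)$ is positive or not. Then $\ev\,\pi Z_n=\ev_q\,\rho$ and $h_{d+n}(\rho)>n$, so \eqref{e.vanish} gives the required vanishing. Thus Proposition~\ref{p.rec} holds for $q=q^{(n-1)}$.

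In Lemma~\ref{l.left}, once $u$ has no descent at $0,\ldots,k-1$, it is positive and increasing on $1,\ldots,k$. Since $h_k(u)>m\ge0$, it then permutes the positive integers and fixes $1,\ldots,m$. The rest of that proof is unchanged.

The claim in the proof of Theorem~\ref{t.triple} therefore holds for $\sS^C_w$. No shift is needed, since $F^C_w(c;y')=Z_n\sS^C_w(q^{(n)})$ for $n\gg0$. Finally, for $j\le0$ we have $y_j-a_i=z-y_{1-j}-y'_i$, so the forms in the claim are those in the theorem.
\end{proof}

\end{document}
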